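# Pathwise Depth Estimates and Commuting Limits in Trained Nonlinear Residual Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the infinite-width and infinite-depth limits commute during training for nonlinear residual networks with branches scaled by $1/\sqrt{\text{depth}}$ (Depth-$\mu$P). After any fixed number of gradient steps, the outputs and the feature and gradient kernels converge to deterministic limits as width and depth diverge, at arbitrary relative speed. The result covers smooth Lipschitz activations. It needs neither gradient clipping nor nondegeneracy of the data or the kernels. The proof treats the initial weights as one noise that drives all forward and backward passes. Its main ingredient is a pathwise stability estimate, independent of width and depth, that remains valid when the trained weights anticipate this noise.

## 1 Introduction

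Damping the branches of a residual network of depth $L$ by $L^{-1/2}$, together with the maximal update scaling in the width $n$ [14], gives the parametrization known as Depth-$\mu$P [2, 15]. It is used to transfer hyperparameters from small models to large ones. Its theory lets $n\to\infty$ first and $L\to\infty$ afterwards. This describes large networks of a given shape only if the order of the limits is irrelevant.

At initialization the limits are known to commute [9, 10]. For transformers at initialization, Agazzi, Bruno, Mosig García, Saviozzi and Romito [1] recently obtained commutation from a pathwise argument. They regard the random layers as increments of a noise shared by all tokens and expand each update to second order. They then compare the network with an Euler scheme, with constants that do not depend on the other large parameters.

Training breaks the martingale structure behind these results. After one gradient step, the input of every layer depends on the weights of all layers. Commutation during training was predicted in [2], and Zhang and Hayou [17] recently proved it for linear networks with gradient clipping. To our knowledge the nonlinear case has remained open.

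In this paper we settle it for smooth activations. We follow the plan of [1], with the passes of the training algorithm in the role of the tokens. In place of adaptedness we use estimates on the noise that hold for all test directions at once.

### 1.1 Setup and notation

#### 1.1.1 The architecture

For $a,b\in\mathbb R^n$ we use the normalized quantities
$$\langle a,b\rangle=\tfrac1n\textstyle\sum_i a_ib_i,\qquad \|a\|=\langle a,a\rangle^{1/2},\qquad \|a\|_1=\tfrac1n\sum_i|a_i|,$$
and $\|a\|_\infty=\max_i|a_i|$. The coordinatewise product is $a\odot b$, and matrices carry the operator norm. For an input $x\in\mathbb R^d$, with $d$ fixed, the network is
$$h^0=Ux,\qquad h^{\ell+1}=h^\ell+\frac1{\sqrt{nL}}A^\ell\phi(h^\ell)\quad(0\le \ell<L),\qquad f(\theta,x)=\langle v,h^L\rangle. \tag{1.1}$$
Here $\theta=(U,A^0,\dots,A^{L-1},v)$, and $\phi$ acts coordinatewise.

#### 1.1.2 Initialization and training

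The entries of $\theta$ are independent standard Gaussians. Fix $T\in\mathbb N$, inputs $x_1,\dots,x_T$, losses $\mathcal L_1,\dots,\mathcal L_T$, and real numbers $\gamma_{rs}$ with $\gamma_{rs}=0$ for $s\ge r$. For $r\le T$ set
$$\theta_r=\theta-n\sum_{s<r}\gamma_{rs}\chi_s\nabla_\theta f(\theta_s,x_s),\qquad f_r=f(\theta_r,x_r),\qquad \chi_r=\mathcal L_r'(f_r). \tag{1.2}$$
Suitable choices of $\gamma_{rs}$ give full-batch and minibatch gradient descent, momentum, and evaluation at test points.

**Assumption 1.** The activation $\phi$ is smooth, and each of its derivatives of order at least one is bounded. Each $\mathcal L_r'$ is pseudo-Lipschitz, that is, locally Lipschitz with a constant of polynomial growth.

Let $W^\ell=A^\ell/\sqrt{nL}$ be the rescaled initial weights, and let $g_r^\ell=n\,\partial f_r/\partial h_r^\ell$. Then (1.2) becomes
$$
\begin{aligned}
h_r^{\ell+1}&=h_r^\ell+(W^\ell+L^{-1}H_r^\ell)\,\phi(h_r^\ell), & h_r^0&=Ux_r-\sum_{s<r}\gamma_{rs}\chi_s(x_s\cdot x_r)\,g_s^0,\\
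g_r^\ell&=g_r^{\ell+1}+\phi'(h_r^\ell)\odot(W^\ell+L^{-1}H_r^\ell)^\top g_r^{\ell+1}, & g_r^L&=v-\sum_{s<r}\gamma_{rs}\chi_s\,h_s^L,
\end{aligned}\tag{1.3}
$$
where $f_r=\langle g_r^L,h_r^L\rangle$ and
$$H_r^\ell w=-\sum_{s<r}\gamma_{rs}\chi_s\,\langle\phi(h_s^\ell),w\rangle\, g_s^{\ell+1}. \tag{1.4}$$
For $t\in[0,1]$ we write $h_r(t)=h_r^{\lfloor tL\rfloor}$ and $g_r(t)=g_r^{\lfloor tL\rfloor}$.

### 1.2 Joint scaling limit

An *observable* $O^{n,L}$ is an inner product of two of the vectors $h_r(t)$, $\phi(h_r(t))$, $g_r(t)$, taken at any fixed steps and depths. The outputs $f_r$ and the entries of the feature and gradient kernels are observables.

**Theorem 1.1.** *Let Assumption 1 hold. For every observable there are deterministic numbers $O^{\infty,L}$ and $O^*$ such that, for all $\varepsilon>0$,*
$$\lim_{n\to\infty}\ \sup_{L\ge1}\ \mathbb P\big(|O^{n,L}-O^{\infty,L}|>\varepsilon\big)=0,\qquad |O^{\infty,L}-O^*|\le \mathsf c\,L^{-1/30}.$$
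*In particular, $O^{n,L}\to O^*$ in probability as $\min(n,L)\to\infty$.*

The numbers $O^{\infty,L}$ are given by the scalar recursion of Section 3, so $O^*$ is the width-first limit. The theorem shows that the same value is reached when depth is proportional to width, when it is far larger, and when it diverges first.

**Remark 1.1 (Assumptions).** Assumption 1 covers tanh, sigmoid, softplus, GELU, SiLU and the identity, with square or logistic loss. Inputs may repeat, and the learning rates need not be small. We do not treat ReLU, adaptive optimizers, or a growing number of steps. We obtain no rate in $n$, and we do not expect the exponent $1/30$ to be optimal.

**Related works.** The width-first limit of trained residual networks is studied in [15] through tensor programs, in [2] through dynamical mean-field theory, and in [16] through forward–backward stochastic equations. The closest result to ours is [17]. It proves $L^2$ convergence of the output as $\min(n,L)\to\infty$, for linear networks trained with clipping. Theorem 1.1 gives convergence in probability, without linearity or clipping. Quantitative joint limits during training are proved in [5, 6] for two-layer blocks, in scalings where the randomness of the layers averages out and the depth dynamics is an ODE. In (1.1) this randomness survives in the limit.

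### 1.3 Pathwise comparison across depths

Theorem 1.1 follows from a comparison between a deep network and a shallower one, obtained by summing consecutive initial weight matrices.

**Theorem 1.2.** *Let Assumption 1 hold. There are constants $\mathsf c,P_0$ with the following property. For every power of two $P\ge P_0$ and every $L\ge P^3$, the networks of width $n$ and depths $L$ and $P$ can be coupled so that, with bars marking the network of depth $P$,*
$$\lim_{n\to\infty}\ \sup_{L\ge P^3}\ \mathbb P\Big(\max_{r\le T}\sup_{t\in[0,1]}\big(\|h_r(t)-\bar h_r(t)\|+\|g_r(t)-\bar g_r(t)\|\big)>\mathsf cP^{-1/10}\Big)=0 .$$

The two networks are trained separately, and only their initializations are coupled.

**Related works.** The common-noise viewpoint, and the use of a uniform pathwise estimate to exchange limits, are taken from [1]. The dyadic expansion and the notion of controlled path used below come from rough path theory [7, 8, 11]. Splitting a Gaussian path into a bounded part and a Cameron–Martin part is a standard consequence of Borell's inequality [3], used for rough equations in [4]. Off-the-shelf rough path bounds depend on $n$, because coordinatewise products are not controlled in $\|\cdot\|$. The new step, Lemma 2.2, removes this dependence.

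### 1.4 Structure of the paper and notation

Section 2 proves the pathwise estimates. Section 3 bounds the infinite-width network uniformly in depth. Section 4 combines the two and proves both theorems. Constants $\mathsf c$ may vary between occurrences. They depend on the data of Section 1.1 and on the parameters $\eta,R,\psi$ introduced below, but never on $n$, $L$, $P$ or the grid.

## 2 Deep limit

### 2.1 Proof strategy

We must control sums $\sum_\ell W^\ell q^\ell$ in which $q$ depends on all the weights. We proceed in three steps.

1. For all unit vectors $p$ simultaneously, the path of partial sums of $W^{\ell\top}p$ splits into a Cameron–Martin part and a part that is Hölder in $\|\cdot\|_\infty$ (Lemma 2.1).
2. The first part integrates any bounded $q$. The second part only sees $\|\cdot\|_1$, in which products are controlled by Cauchy–Schwarz. A second-order expansion shows that its contribution decays geometrically along dyadic scales (Lemma 2.2).
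3. An induction over dyadic intervals then gives stability of the forward pass and of its linearization (Proposition 2.4).

### 2.2 Noise structure

Fix $\eta\in(0,1/250]$, let $\alpha=\frac12-\eta$, and consider a grid of mesh $2^{-M}$ in $[0,1]$. An *interval* is always a dyadic interval $K=[a_K,b_K]$ of length $|K|\ge2^{-M}$. Its left and right halves are $K^-$ and $K^+$. The shortest intervals are called *cells* and are denoted by $J$.

A *path* $y$ maps the grid to $\mathbb R^n$, and $y_K=y(b_K)-y(a_K)$ is its increment. If $I$ is not a cell and $\|y_K\|\le N|K|^\alpha$ for all $K\subsetneq I$, binary expansion gives
$$\|y(t)-y(a_I)\|\le3N|I|^\alpha\qquad(t\in I).\tag{2.1}$$
We use the seminorms
$$[Y]_\infty=\max_K\frac{\|Y_K\|_\infty}{|K|^\alpha},\qquad [Y]_{\rm CM}^2=\sum_J\frac{\|Y_J\|^2}{|J|},\qquad [Y]_*=\min_V\big([V]_\infty+[Y-V]_{\rm CM}\big).$$
By Cauchy–Schwarz,
$$\sum_{J\subset I}\|Y_J\|\le|I|^{1/2}[Y]_{\rm CM},\qquad \|Y_I\|\le|I|^\alpha[Y]_*.\tag{2.2}$$

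Let $W_J$ be independent $n\times n$ matrices with i.i.d. $\mathcal N(0,\tau_J/n)$ entries, where $0\le\tau_J\le2|J|$. Put $W_K=\sum_{J\subset K}W_J$. We write $Wp$ and $W^\top p$ for the paths with increments $W_Jp$ and $W_J^\top p$.

For a dyadic length $\Delta>2^{-M}$ and $\sigma,p\in\mathbb R^n$, define the second-order path $Z=Z^{\Delta,\sigma,p}$ as follows. In each interval $K$ of length $\Delta$,
$$Z_J=W_J^\top(\sigma\odot W_{K^+}^\top p)\quad\text{for }J\subset K^-,\qquad Z_J=0\quad\text{for }J\subset K^+.$$

**Lemma 2.1.** *With probability at least $1-\mathsf ce^{-n}$, for all $\|p\|\le1$, all $\|\sigma\|_\infty\le1$ and all $\Delta$,*
$$[Wp]_*+[W^\top p]_*\le\mathsf c,\qquad [Z^{\Delta,\sigma,p}]_*\le\mathsf c\Delta^\alpha.\tag{2.3}$$

*Proof.* Let $Y_J=W_J^\top p_J$ with deterministic $\|p_J\|\le1$. The coordinates $Y^i$ are i.i.d. scalar paths, with independent Gaussian increments of variance at most $2|J|$. By a union bound there is $c_0=c_0(\eta)$ such that $Y^i$ lies in the set
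$$\{y:\ |y_K|\le c_0|K|^\alpha\text{ for all }K\}$$
with probability at least $1/2$.

Let $d_i$ be the distance from $Y^i$ to this set in the scalar seminorm $[\cdot]_{\rm CM}$. It is a $\sqrt2$-Lipschitz function of standard Gaussians, with median zero. Gaussian concentration gives $\mathbb P(d_i>\lambda)\le e^{-\lambda^2/4}$, and hence
$$\mathbb E[Y]_*\le c_0+(\mathbb Ed_1^2)^{1/2}\le c_0+2.$$
Since $[\cdot]_*\le[\cdot]_{\rm CM}$, the variable $[Y]_*$ is $\sqrt{2/n}$-Lipschitz in the underlying standard Gaussians. Therefore
$$\mathbb P([Y]_*>c_0+2+\lambda)\le e^{-n\lambda^2/4}.\tag{2.4}$$

The map $p\mapsto[W^\top p]_*$ is a seminorm. Its supremum on the unit ball is at most twice its maximum on a $\frac12$-net of at most $5^n$ points. A union bound in (2.4) proves the claim for $W^\top p$, and the claim for $Wp$ follows by transposition.

Now let $\Delta=2^{-m}$. The standard tail bound for Gaussian matrices gives
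$$\max_{|K|=\Delta}\|W_{K^+}\|\le\mathsf c\sqrt{(1+m)\Delta}$$
outside probability $2^{-m}e^{-n}$. Condition on the matrices in the right halves $K^+$. Then $Z$ is a multiple of a path of the form just considered.

By convexity it suffices to take $\sigma\in\{\pm1\}^n$ and $p$ in the net. Apply (2.4) with $\lambda=\mathsf c\sqrt{1+m}$ to these at most $10^n$ pairs. This gives $[Z]_*\le\mathsf c(1+m)\Delta^{1/2}\le\mathsf c\Delta^\alpha$ outside a further probability $2^{-m}e^{-n}$. Sum over $m$. ∎

The rest of this section is deterministic and assumes (2.3). In particular, $\|W_K\|\le\mathsf c|K|^\alpha$.

### 2.3 Estimates at a single scale

For paths $q$ and $V$ write
$$\int_I\langle q,dV\rangle=\sum_{J\subset I}\langle q(a_J),V_J\rangle,\qquad \mathcal R_I(q,V)=\int_I\langle q-q(a_I),dV\rangle .$$
The remainder $\mathcal R$ vanishes on cells and satisfies $\mathcal R_K=\mathcal R_{K^-}+\mathcal R_{K^+}+\langle q_{K^-},V_{K^+}\rangle$. Hence
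$$\mathcal R_I(q,V)=\sum_{2^{-M}<\Delta\le|I|}\Sigma_\Delta(I;q,V),\qquad \Sigma_\Delta(I;q,V)=\sum_{K\subset I,\ |K|=\Delta}\langle q_{K^-},V_{K^+}\rangle .\tag{2.5}$$

We call $V$ *tame on $I$ at scale $\Delta$* if the following two conditions hold:

- $\|V_K\|_\infty\le\Delta^\alpha$ for all $K\subset I$ of length $\Delta$;
- for every interval $S\subset I$ with $|S|^2\ge\Delta$ there is $\|p\|\le1$ such that the average of $\|V_K-W_K^\top p\|$, over $K\subset S$ of length $\Delta$, is at most $\Delta^\alpha|S|^\alpha$.

We call $V$ *tame on $I$* if this holds at all scales. By (2.2), a path $Q$ satisfies
$$\operatorname*{average}_{K\subset S,\ |K|=\Delta}\|Q_K\|\le\Delta|S|^{-1/2}[Q]_{\rm CM}\le\Delta^\alpha|S|^\alpha[Q]_{\rm CM}\qquad(\Delta\le|S|^2).\tag{2.6}$$
This gives our basic example.

**(T)** If $V+Q$ has the same increments as $W^\top p$ on $I$, and $\|p\|$, $[V]_\infty$ and $[Q]_{\rm CM}$ are at most $\rho$, then $V/\rho$ is tame on $I$.

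Let $\psi\in C^2(\mathbb R^2)$ be bounded together with its first two derivatives. Consider paths $z=(z^1,z^2)$, $u$, $e$ and a constant vector $\kappa$, related by
$$u_J=W_J\,q(a_J)+e_J,\qquad q=\psi(z)\odot u+\kappa .\tag{2.7}$$
We use two sets of bounds on an interval $K$.

**(C$_R$)** For $j=1,2$: $\ \sup_K\|z^j\|\le R$ and $\|z^j_K-W_K\phi(z^j(a_K))\|\le R|K|^{3/4}$.

**(B$_N$)** $\|\kappa\|\le N$, $\ \sup_K\|u\|\le N$, $\ \|u_K\|\le N|K|^\alpha$, $\ \|e_K\|\le N|K|^{3/4}$, and $|\mathcal R_K(q,V)|\le N|K|^{3/4}$ for every $V$ tame on $K$.

A path that satisfies (C$_R$) on all subintervals of $I$ is called *$R$-controlled on $I$*.

**Lemma 2.2.** *Assume* (C$_R$) *and* (B$_N$) *on every $K\subsetneq I$. Let $V$ be tame on $I$ at scale $\Delta/2$. Then*
$$|\Sigma_\Delta(I;q,V)|\le\mathsf cN|I|\Delta^{-2\eta}.$$
*If moreover $\Delta\le|I|^2$, then*
$$|\Sigma_\Delta(I;q,V)|\le\mathsf cN|I|\Delta^{1/9}.$$

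*Proof.* By homogeneity take $N=1$. Put $D=\psi(z)$. For $K\subsetneq I$, condition (C$_R$) gives $\|z^j_K\|+\|D_K\|\le\mathsf c|K|^\alpha$. Since $q_K=D(b_K)\odot u_K+u(a_K)\odot D_K$, we have
$$\|q\|\le\mathsf c,\qquad\|q_K\|_1\le\mathsf c|K|^\alpha.\tag{2.8}$$
The first claim follows, and it uses only the sup-norm bound on $V$.

For the second claim, partition $I$ into intervals $S$ with $|S|^2\in\{\Delta,2\Delta\}$. It suffices to bound $\Sigma_\Delta(S;q,V)$ by $\mathsf c|S|\Delta^{1/8-3\eta}$, because $\frac18-3\eta\ge\frac19$. Fix $S$, put $a=a_S$, and let $K$ run over the $|S|/\Delta$ subintervals of $S$ of length $\Delta$. With $x^j=\phi(z^j(a))$, condition (C$_R$) and (2.1) give
$$z^j_{K^-}=W_{K^-}x^j+\varrho^j_K,\qquad\|\varrho^j_K\|\le\mathsf c\Delta^{3\alpha/2}.\tag{2.9}$$

*Step 1: second-order terms.* We claim that for $y\in\{z^1,z^2,u\}$, $\|\sigma\|_\infty\le1$ and $\|p\|\le1$,
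$$\Big|\sum_K\langle\sigma\odot y_{K^-},W_{K^+}^\top p\rangle\Big|\le\mathsf c|S|\Delta^{1/4-3\eta}.\tag{2.10}$$
Let $p_K=\sigma\odot W_{K^+}^\top p$, so that $\|p_K\|\le\mathsf c\Delta^\alpha$, and let $Z=Z^{\Delta,\sigma,p}$.

For $y=z^j$ the sum equals $\langle x^j,Z_S\rangle+\sum_K\langle\varrho^j_K,p_K\rangle$. By (2.2), (2.3) and (2.9), this is at most $\mathsf c\Delta^\alpha|S|^\alpha+\mathsf c|S|\Delta^{5\alpha/2-1}$ in absolute value. This gives (2.10).

For $y=u$ the sum equals $\int_S\langle q,dZ\rangle+\sum_K\langle e_{K^-},p_K\rangle$. The last sum is at most $\mathsf c|S|\Delta^{1/4-\eta}$. Split $Z=Z'+Q$ with $[Z']_\infty+[Q]_{\rm CM}\le\mathsf c\Delta^\alpha$. Then
$$
\begin{aligned}
\int_S\langle q,dZ\rangle={}&\int_S\langle q,dQ\rangle+\langle q(a),Z'_S\rangle+\sum_{\Delta\le\Delta'\le|S|}\Sigma_{\Delta'}(S;q,Z')\\
&+\sum_K\big(\mathcal R_{K^-}(q,Z')+\mathcal R_{K^+}(q,Z')\big).
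\end{aligned}
$$
The first two terms are at most $\mathsf c\Delta^\alpha|S|^\alpha$. By (2.8), the third is at most $\mathsf c|S|\Delta^{\alpha-2\eta}$.

The path $Z$ has the increments of $W^\top p_K$ on $K^-$ and those of $W^\top0$ on $K^+$. By (T), the path $Z'/(\mathsf c\Delta^\alpha)$ is tame on each half. So (B$_1$) bounds the last term by $\mathsf c(|S|/\Delta)\Delta^{\alpha+3/4}$. This proves (2.10).

*Step 2: linearization in $\|\cdot\|_1$.* Let $\lambda=\Delta^{-1/8}$. Write $u(a)=u'+u''$, where $u'$ keeps the coordinates of modulus at most $\lambda$. Then $\|u''\|_1\le1/\lambda$. Define
$$\tilde q_K=D(a)\odot u_{K^-}+\sum_ju'\odot\partial_j\psi(z(a))\odot z^j_{K^-}.$$
We have
$$
\begin{aligned}
q_{K^-}-\tilde q_K={}&(D(b_{K^-})-D(a))\odot u_{K^-}+(u(a_K)-u(a))\odot D_{K^-}\\
&+u'\odot\Big(D_{K^-}-\sum_j\partial_j\psi(z(a))\odot z^j_{K^-}\Big)+u''\odot D_{K^-}.
\end{aligned}
$$
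By Taylor's formula, Cauchy–Schwarz and (2.1), the first three terms have $\|\cdot\|_1$-norm at most $\mathsf c\lambda\Delta^{3\alpha/2}$.

For the fourth, use $|D_{K^-}|\le\mathsf c\sum_j|z^j_{K^-}|$. Split $Wx^j=X'+X''$ with $[X']_\infty+[X'']_{\rm CM}\le\mathsf c$. By (2.9),
$$\|u''\odot z^j_{K^-}\|_1\le\mathsf c\Delta^\alpha/\lambda+\|X''_{K^-}\|+\|\varrho_K^j\|.$$
By (2.6), the last two terms have average at most $\mathsf c\Delta^{3\alpha/2}$. Since $\|V_{K^+}\|_\infty\le\Delta^\alpha$, we conclude that
$$\sum_K|\langle q_{K^-}-\tilde q_K,V_{K^+}\rangle|\le\mathsf c|S|\Delta^{\alpha-1}\big(\lambda\Delta^{3\alpha/2}+\Delta^\alpha/\lambda\big)\le\mathsf c|S|\Delta^{1/8-3\eta}.$$

*Step 3: conclusion.* We have $\|\tilde q_K\|\le\mathsf c\lambda\Delta^\alpha$. Let $p$ be the vector that tameness provides for $S$. Replacing $V_{K^+}$ by $W_{K^+}^\top p$ in $\sum_K\langle\tilde q_K,V_{K^+}\rangle$ costs at most $\mathsf c\lambda|S|\Delta^{5\alpha/2-1}$. What remains consists of three sums of the form (2.10), with multipliers bounded by $\mathsf c\lambda$. Both contributions are at most $\mathsf c|S|\Delta^{1/8-3\eta}$. ∎

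**Corollary 2.3.** *Assume* (C$_R$) *and* (B$_N$) *on every $K\subsetneq I$.*

1. *If $V$ is tame on $I$, then $|\mathcal R_I(q,V)|\le\mathsf cN|I|^{1-4\eta}$.*
2. *If $1/P\le|I|$ is a dyadic length and $V$ is tame on $I$ at all scales at most $1/P$, then*
$$\Big|\sum_{K\subset I,\ |K|=1/P}\mathcal R_K(q,V)\Big|\le\mathsf cN|I|^{3/4}P^{-1/9}.$$

*Proof.* In (2.5), use the first bound of Lemma 2.2 for $\Delta>|I|^2$ and the second bound otherwise. This gives part 1.

The sum in part 2 equals $\sum_{\Delta\le1/P}\Sigma_\Delta(I;q,V)$. If $|I|^2\ge1/P$, it is at most $\mathsf cN|I|P^{-1/9}$. Otherwise it is at most $\mathsf cN|I|^{1-4\eta}\le\mathsf cN|I|^{3/4}P^{-1/8+2\eta}$. ∎

### 2.4 Stability of the forward and linearized dynamics

The matrices $H_J$ below are arbitrary and may depend on the whole noise.

**Proposition 2.4.** *Given $R$ and $\psi$, there are $\mathsf c$ and a dyadic length $\Delta_0$ such that the following holds whenever $2^{-M}\le\Delta_0$ and $\|H_J\|\le R$.*

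**(a)** *Let $h_J=(W_J+|J|H_J)\phi(h(a_J))$ on an interval $I_0$, with $|I_0|\le\Delta_0$ and $\|h(a_{I_0})\|\le R$. Then $h$ is $\mathsf c$-controlled on $I_0$. Moreover, for $1/P\le|I|$ and $I\subset I_0$,*
$$\Big\|\sum_{K\subset I,\ |K|=1/P}\ \sum_{J\subset K}W_J\big(\phi(h(a_J))-\phi(h(a_K))\big)\Big\|\le\mathsf c|I|^{3/4}P^{-1/9}.\tag{2.11}$$

**(b)** *Let $z^1,z^2$ be $R$-controlled on an interval $I_0$ of any length. Suppose that*
$$u_J=(W_J+|J|H_J)\,q(a_J)+e'_J,\qquad q=\psi(z)\odot u,\qquad\|e'_K\|\le\varepsilon|K|^{3/4}\quad(K\subset I_0).$$
*Then* (B$_N$) *holds on every $K\subset I_0$, with $N=\mathsf c(\|u(a_{I_0})\|+\varepsilon)$.*

*Proof.* Both equations have the form (2.7), with $e_J=|J|H_Jq(a_J)+e'_J$. In case (a), take
$$u=z^1=z^2=h,\qquad \psi(x,y)=\int_0^1\phi'(\lambda x)\,d\lambda,\qquad \kappa=\phi(0),\qquad e'=0,$$
and put $\rho=R+|\phi(0)|$. In case (b), put $\rho=\|u(a_{I_0})\|+\varepsilon$, and assume first that $|I_0|\le\Delta_0$. Let $N=c_1\rho$. We will choose $c_1\ge2$ first and $\Delta_0$ afterwards.

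We claim that every $K\subset I_0$ satisfies $\|u_K\|\le N|K|^\alpha$, and $|\mathcal R_K(q,V)|\le N|K|^{3/4}$ for tame $V$. In case (a) we also claim that $\|h_K-W_K\phi(h(a_K))\|\le N|K|^{3/4}$.

Suppose the claim fails. Among the violating intervals with the smallest right endpoint, let $I$ be the shortest. The claim then holds on all proper subintervals of $I$ and on all intervals to its left. By binary expansion and (2.1),
$$\|u\|\le\rho+6N\Delta_0^\alpha\le2\rho\quad\text{on }I$$
for small $\Delta_0$. (If $I$ is a cell, this holds at $a_I$, which is the only point needed below.) Consequently $\|q\|\le\mathsf c\rho$, and $\|e_K\|\le2\rho|K|^{3/4}$ for $K\subset I$ and small $\Delta_0$.

Corollary 2.3 now applies, with a constant that may depend on $c_1$. After decreasing $\Delta_0$ it gives
$$|\mathcal R_I(q,V)|\le\rho|I|^{3/4}\qquad\text{for all }V\text{ tame on }I.$$
Let $\|p\|\le1$, and split $W^\top p=V+Q$ according to (2.3). Then $V/\mathsf c$ is tame by (T), and
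$$\langle p,u_I-e_I\rangle=\int_I\langle q,dQ\rangle+\langle q(a_I),V_I\rangle+\mathcal R_I(q,V).$$
Hence $\|u_I\|\le c_2\rho|I|^\alpha$, where $c_2$ does not depend on $c_1$.

In case (a), the path $q=\phi(h)$ also satisfies $\|q(t)-q(a_I)\|\le\mathsf cN|I|^\alpha$ at the left endpoints of the cells of $I$. Therefore $|\mathcal R_I(q,Q)|\le\mathsf cN|I|^{\alpha+1/2}\le\rho|I|^{3/4}$ for small $\Delta_0$. The identity
$$\langle p,h_I-e_I-W_Iq(a_I)\rangle=\mathcal R_I(q,Q)+\mathcal R_I(q,V)$$
gives $\|h_I-W_Iq(a_I)\|\le c_2\rho|I|^{3/4}$, after enlarging $c_2$ independently of $c_1$. The choice $c_1=\max(2,c_2)$ contradicts the definition of $I$. This proves the claim.

To obtain (2.11), test the sum against $p$ and split $W^\top p=V+Q$ again. Corollary 2.3 bounds the contribution of $V$. That of $Q$ is at most $\mathsf cP^{-\alpha}|I|^{1/2}\le\mathsf c|I|^{3/4}P^{1/4-\alpha}$.

Finally, for a long interval in (b), apply the result successively on its at most $1/\Delta_0$ subintervals of length $\Delta_0$. The bounds on longer $K$ follow by additivity and the recursion for $\mathcal R_K$, with a larger constant. ∎

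## 3 Wide limit at fixed depth

We use the master theorem for tensor programs ([13, Theorem E.15]; see also [14, Theorem 7.4]). It concerns a fixed finite computation that starts from vectors with i.i.d. Gaussian coordinates. The computation may use:

- multiplication by independent matrices $W$ with i.i.d. $\mathcal N(0,\sigma^2/n)$ entries, or by their transposes;
- coordinatewise pseudo-Lipschitz functions of earlier vectors and scalars;
- coordinate averages.

The theorem states that, as $n\to\infty$, coordinate averages of pseudo-Lipschitz functions of the computed vectors converge almost surely to their expectations under a scalar recursion $y\mapsto\hat y$. In this recursion $Wy$ becomes
$$\xi_y+\sigma^2\sum_{y'}\hat y'\ \mathbb E[\partial\hat y/\partial\zeta_{y'}],$$
where the sum runs over the earlier products $W^\top y'$. The $\xi_y$ are centered and jointly Gaussian, with $\mathbb E\xi_y\xi_{y''}=\sigma^2\mathbb E\hat y\hat y''$. The rule for $W^\top$ and the variables $\zeta$ is symmetric. Gaussian families attached to different matrices, or to $W$ and $W^\top$, are independent of each other and of the initial variables. No nondegeneracy is required.

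Apply this to (1.3) at depth $P$, so that $\sigma^2=1/P$. With hats also denoting the limits of scalars, we obtain
$$
\begin{aligned}
\hat h_r^\ell&=\hat h_r^0+\sum_{k<\ell}\Big(\xi_r^k+\frac1P\sum_{s<r}\mu_{rs}^k\,\hat g_s^{k+1}\Big),\\
\hat g_r^\ell&=\hat g_r^P+\sum_{k\ge\ell}\phi'(\hat h_r^k)\Big(\zeta_r^k+\frac1P\sum_{s\le r}\nu_{rs}^k\,\phi(\hat h_s^k)\Big).
\end{aligned}\tag{3.1}
$$
The boundary values $\hat h_r^0$ and $\hat g_r^P$ are as in (1.3), and $\hat\chi_r=\mathcal L_r'(\mathbb E\hat g_r^P\hat h_r^P)$. The covariances and coefficients are
$$
\begin{aligned}
\mathbb E\xi_r^k\xi_s^k&=\tfrac1P\mathbb E\phi(\hat h_r^k)\phi(\hat h_s^k),& \mu_{rs}^k&=\mathbb E\frac{\partial\phi(\hat h_r^k)}{\partial\zeta_s^k}-\gamma_{rs}\hat\chi_s\mathbb E\phi(\hat h_r^k)\phi(\hat h_s^k),\\
\mathbb E\zeta_r^k\zeta_s^k&=\tfrac1P\mathbb E\hat g_r^{k+1}\hat g_s^{k+1},& \nu_{rs}^k&=\mathbb E\frac{\partial\hat g_r^{k+1}}{\partial\xi_s^k}-\gamma_{rs}\hat\chi_s\mathbb E\hat g_r^{k+1}\hat g_s^{k+1}.
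\end{aligned}
$$

Call a family of functions of these Gaussian variables *regular* if its members, and their formal partial derivatives of each fixed order in $(\xi,\zeta)$, are bounded in every $L^m$, uniformly in $P$ and in all indices. Regularity is preserved by products, by averages, and by composition with $\phi$ or its derivatives.

**Lemma 3.1.** *The families $\hat h_r^\ell$ and $\hat g_r^\ell$ are regular. The numbers $\hat\chi_r$, $\mu_{rs}^k$ and $\nu_{rs}^k$ are bounded uniformly in $P$.*

*Proof.* We argue by induction on $r$.

*Forward pass.* Put $y_\ell=\mathbb E(\hat h_r^\ell)^2+\max_s|\mu_{rs}^\ell|^2$. Take $L^2$ norms in the first line of (3.1) and in its derivative with respect to $\zeta_s^\ell$. The earlier passes are regular and $\phi$ is Lipschitz, so
$$y_\ell\le\mathsf c\Big(1+\frac1P\sum_{k<\ell}y_k\Big).$$
Grönwall's lemma bounds $y_\ell$. Regularity of $\hat h_r$ is then immediate from (3.1), and $\hat\chi_r$ is bounded.

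*Backward pass.* Let $F^k$ be a regular family of functions of $\hat U$, $\hat v$, $(\xi_s)_{s\le r}$ and $(\zeta_s)_{s<r}$. Put $\sigma_\ell^2=\sum_{k\ge\ell}\mathbb E(\zeta_r^k)^2$. We claim that for $m\ge2$,
$$\Big\|\sum_{k\ge\ell}F^k\zeta_r^k\Big\|_{L^m}\le\mathsf c_m\sigma_\ell .\tag{3.2}$$
Condition on $\hat U,\hat v$, and work on the Gaussian space generated by $(\xi,\zeta)$. Let $\mathfrak z^k$ be the mutually orthogonal Hilbert space elements that represent $\zeta_r^k$. With $\mathrm D$ the Malliavin derivative and $\delta$ the divergence,
$$\sum_{k\ge\ell}F^k\zeta_r^k=\delta\Big(\sum_{k\ge\ell}F^k\mathfrak z^k\Big)+\sum_{k\ge\ell}\sum_{s<r}\frac{\partial F^k}{\partial\zeta_s^k}\,\mathbb E\zeta_s^k\zeta_r^k .$$
The last sum has $L^m$ norm at most $\mathsf c_m\sum_{k\ge\ell}P^{-1/2}|\mathfrak z^k|\le\mathsf c_m\sigma_\ell$.

Meyer's inequality [12, Section 1.5] states that
$$\|\delta(w)\|_{L^m}\le\mathsf c_m\big(\||w|\|_{L^m}+\||\mathrm Dw|_{\rm HS}\|_{L^m}\big),$$
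with a constant independent of the dimension. The variables on which $F^k$ depends have block-diagonal covariance, with blocks of size at most $T$ and entries $O(1/P)$. Thus
$$|\mathrm DF^k|^2\le\frac{\mathsf c}P\sum_{j,s}\big(|\partial_{\xi_s^j}F^k|^2+|\partial_{\zeta_s^j}F^k|^2\big),$$
and $|\mathrm DF^k|$ is bounded in $L^m$. Orthogonality of the $\mathfrak z^k$ and Minkowski's inequality now give (3.2).

Apply (3.2) to the second line of (3.1) and to its derivative with respect to $\xi_s^{\ell-1}$. Note that $\sigma_\ell^2=\frac1P\sum_{k>\ell}\mathbb E(\hat g_r^k)^2$. For $y_\ell=\mathbb E(\hat g_r^\ell)^2+\max_s|\nu_{rs}^{\ell-1}|^2$, with $\nu^{-1}=0$, we get
$$y_\ell\le\mathsf c\Big(1+\frac1P\sum_{k>\ell}y_k\Big).$$
So $y_\ell$ is bounded. A derivative of fixed order of $\sum_kF^k\zeta_r^k$ is a sum of the same type, plus boundedly many regular terms. Hence $\hat g_r$ is regular. ∎

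Now let $P$ be a power of two. View the network of width $n$ and depth $P$, marked with bars, as living on the grid of mesh $1/P$. Let $\bar Y_r$ be the path with increments $\bar W_K^\top\bar g_r(b_K)$ over the intervals $K$ of length $1/P$. Define $\Theta\in\mathbb R^n$ coordinatewise by
$$\Theta=1+\max_r\Big(|\bar h_r(0)|+\max_{|I|\ge1/P}\frac{|(\bar h_r)_I|+|(\bar Y_r)_I|}{|I|^{1/2}}\Big).$$
Call the coordinate $i$ *good* if $\Theta_i\le P^\eta$, and *bad* otherwise.

**Corollary 3.2.** *For each fixed $P$, with probability tending to one as $n\to\infty$,*
$$\max_{r,t}\big(\|\bar h_r(t)\|+\|\bar g_r(t)\|+|\bar\chi_r|\big)\le\mathsf c,\qquad\|\Theta\odot1_{\rm bad}\|\le\mathsf cP^{-2}.\tag{3.3}$$

*Proof.* The first bound follows from the master theorem and Lemma 3.1.

By the same lemma, the scalar versions of $(\bar h_r)_I$ and $(\bar Y_r)_I$ are each a Gaussian of variance $O(|I|)$, plus a term that is $O(|I|)$ in every $L^m$. There are fewer than $2P$ intervals. So for every even $m$ we have $\frac1n\sum_i\Theta_i^m\le\mathsf c_mP$ with probability tending to one. Then $\|\Theta\odot1_{\rm bad}\|^2\le\mathsf c_mP^{1-\eta(m-2)}$, and it suffices to take $m\ge2+5/\eta$. ∎

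## 4 Comparison of the trained networks

Fix $\eta=1/(270T)$. Let $P$ be a sufficiently large power of two, and let $L\ge P^3$.

### 4.1 The coupling

Choose $M$ with $L\le2^M<2L$. Assign to the cell $J$ the layers $\ell$ with $\lfloor a_JL\rfloor\le\ell<\lfloor b_JL\rfloor$. There is at most one such layer. If there is one, put $W_J=W^\ell$ and $\tau_J=1/L$. Otherwise put $W_J=0$ and $\tau_J=0$. The forward pass becomes
$$(h_r)_J=\big(W_J+\tau_JH_r(J)\big)\phi(h_r(a_J)),$$
where $H_r(J)$ is given by (1.4) with the vectors $h_s(a_J)$ and $g_s(b_J)$.

From now on $K$ denotes a *block*, meaning an interval of length $1/P$. The endpoints of the blocks form the *coarse grid*. Put $\tau_K=\sum_{J\subset K}\tau_J$, so that $|\tau_K-1/P|\le P^{-3}$. The barred network uses the same $U$ and $v$, and the initial weights
$$\bar W_K=W_K/\sqrt{P\tau_K}.$$
It has exactly the law of the network of depth $P$.

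We work on the event where (3.3) holds and (2.3) holds on both grids. Its probability tends to one as $n\to\infty$, uniformly in $L$. On this event $\|\bar W_K-W_K\|\le\mathsf cP^{-2}$. We may therefore write the trained barred weights as
$$\bar W_K+P^{-1}\bar H_r(K)=W_K+P^{-1}\tilde H_r(K),\qquad\|\tilde H_r(K)-\bar H_r(K)\|\le\mathsf c/P .$$

For a given $r$, let $Y$ be the path on the fine grid with increments $Y_J=W_J^\top\bar g_r(b_K)$ for $J\subset K$. On the coarse grid let $Y^{\rm g}=\bar Y_r\odot1_{\rm good}$. By (3.3),
$$\|Y_K-Y^{\rm g}_K\|\le\mathsf cP^{-2},\qquad\|Y^{\rm g}_I\|_\infty\le P^\eta|I|^{1/2}\quad(|I|\ge1/P).\tag{4.1}$$

**Lemma 4.1.** *With probability tending to one as $n\to\infty$, uniformly in $L$, each of these paths splits as $Y=V+Q$, where $[Q]_{\rm CM}\le\mathsf c/P$ and $\|V_I\|_\infty\le\mathsf c|I|^\alpha$ for all $|I|\le1/P$.*

*Proof.* Write $Y_J=(\tau_J/\tau_K)Y_K+B_J$. The matrices $W_J-(\tau_J/\tau_K)W_K$ are independent of the barred network. Condition on that network, and assume that it satisfies (3.3). The coordinates $B^i$ are then i.i.d. Gaussian paths, with $\operatorname{Var}B^i_I\le\mathsf c|I|$ and $B^i_I=0$ for $|I|\ge1/P$.

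Let $d_i$ be the Cameron–Martin distance from $B^i$ to the set $\{y:|y_I|\le|I|^\alpha\text{ for all }I\}$. For large $P$,
$$\mathbb P(d_i>0)\le\sum_{2^m\ge P}2^{m+1}\exp(-2^{2\eta m}/\mathsf c)\le P^{-4}.$$
As in Lemma 2.1, $d_i$ is a $\mathsf c$-Lipschitz function of standard Gaussians with median zero. Thus $\mathbb Ed_i^4\le\mathsf c$, and by Cauchy–Schwarz $\mathbb Ed_i^2\le\mathsf cP^{-2}$.

By Chebyshev's inequality, outside probability $\mathsf cP^4/n$ there is a path $B'$ with $[B']_\infty\le1$ and $[B-B']_{\rm CM}\le\mathsf c/P$. Take $V_J=B'_J+(\tau_J/\tau_K)Y^{\rm g}_K$. Both bounds follow from (4.1). ∎

We add this event to those already imposed. The remainder of the proof of Theorem 1.2 is deterministic.

### 4.2 Proof of Theorem 1.2

Let $\delta_r=P^{-1/9+3r\eta}$, so that $\delta_T=P^{-1/10}$. We prove by induction on $r$ that
$$\|h_r(t)-\bar h_r(t')\|+\|g_r(t)-\bar g_r(t')\|+|\chi_r-\bar\chi_r|\le\mathsf c\delta_r\tag{4.2}$$
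for every block $K$, every grid point $t\in K$ and both endpoints $t'$ of $K$. This implies the theorem.

Assume (4.2) for all steps before $r$. Put $\delta=\delta_{r-1}$ and drop the index $r$. By (1.3), (1.4) and (3.3), the matrices $H(J)$ and $\tilde H(K)$ are bounded, and
$$\|h(0)-\bar h(0)\|+\|g(1)-\bar g(1)\|+\max_{J\subset K}\|H(J)-\tilde H(K)\|\le\mathsf c\delta .\tag{4.3}$$

**The forward pass.** Choose $R$ larger than $\sup\|\bar h\|+1$ and than twice the norms of these matrices. Let $\Delta_0$ be given by Proposition 2.4(a). That statement, applied on the coarse grid, shows that $\bar h$ is $\mathsf c$-controlled.

Let $|I_0|=\Delta_0$, and suppose that $w=h-\bar h$ satisfies $\|w(a_{I_0})\|\le1$. Then $h$ is $\mathsf c$-controlled on $I_0$. On the coarse grid,
$$w_K=\big(W_K+|K|\tilde H(K)\big)\big(\psi(h,\bar h)\odot w\big)(a_K)+e'_K,\qquad\psi(x,y)=\int_0^1\phi'(\lambda x+(1-\lambda)y)\,d\lambda,$$
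where
$$e'_K=\sum_{J\subset K}W_J\big(\phi(h(a_J))-\phi(h(a_K))\big)+\Big[\sum_{J\subset K}\tau_JH(J)\phi(h(a_J))-|K|\tilde H(K)\phi(h(a_K))\Big].$$
The bracket is at most $\mathsf c\delta/P$, by (4.3) and (2.1). With (2.11) this gives $\|e'_I\|\le\mathsf c\delta|I|^{3/4}$. Proposition 2.4(b) on the coarse grid then bounds $w$ on $I_0$ by $\mathsf c(\|w(a_{I_0})\|+\delta)$.

Iterate over the $1/\Delta_0$ intervals $I_0$. For large $P$ the condition $\|w(a_{I_0})\|\le1$ persists. We conclude that $h$ is $\mathsf c$-controlled on $[0,1]$ and that, on the coarse grid,
$$\|h-\bar h\|\le\mathsf c\delta,\qquad\|(h-\bar h)_I\|\le\mathsf c\delta|I|^\alpha .\tag{4.4}$$
Together with (2.1) and (4.3), this proves (4.2) for $h$ and $\chi$.

**The backward pass.** Put $D=\phi'(h)$ and $\bar D=\phi'(\bar h)$. Consider the linearized equation
$$u_J=(W_J+\tau_JH(J))\,q(a_J),\qquad q=D\odot u .$$
By (1.3), $\langle g,u\rangle$ is constant along its solutions. By Proposition 2.4(b), its propagator over any interval $I$ is within $\mathsf c|I|^\alpha$ of the identity.

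Every segment $[t_0,1]$ is a union of intervals of distinct lengths, which we call its *pieces*. Hence the propagator from $t_0$ to any later grid point is bounded. By duality,
$$\|g\|\le\mathsf c,\qquad\|g_I\|\le\mathsf c|I|^\alpha.\tag{4.5}$$
The same argument gives these bounds for $\bar g$ on the coarse grid.

It remains to compare $g$ and $\bar g$ at a coarse grid point $t_0$. Start $u$ at $t_0$ from any unit vector. Then (B$_{\mathsf c}$) holds on all subintervals of the pieces of $[t_0,1]$. Telescoping $\langle\bar g,u\rangle$ over the blocks in $[t_0,1]$ gives
$$
\begin{aligned}
\langle g(t_0)-\bar g(t_0),u(t_0)\rangle={}&\langle g(1)-\bar g(1),u(1)\rangle+\sum_K\mathcal R_K(q,Y)\\
&+\sum_K\langle q'(a_K),Y_K\rangle+\sum_KE_K,
\end{aligned}\tag{4.6}
$$
where $q'=(D-\bar D)\odot u$ and
$$E_K=\sum_{J\subset K}\tau_J\langle H(J)^\top\bar g(b_K),q(a_J)\rangle-\frac1P\big\langle\tilde H(K)^\top\bar g(b_K),(\bar D\odot u)(a_K)\big\rangle .$$
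The first term of (4.6) is at most $\mathsf c\delta$ by (4.3). We bound the three sums in turn.

*First sum.* Split $Y=V+Q$ by Lemma 4.1. The path $Q$ contributes at most $\mathsf c/P$.

We check that $V/\mathsf c$ is tame at every scale $\Delta\le1/P$. Given $S$, let $K_0$ be the block containing the first cell of $S$, and take $p=\bar g(b_{K_0})$. For $I\subset S$ of length $\Delta$, contained in a block $K$,
$$\|Y_I-W_I^\top p\|=\|W_I^\top(\bar g(b_K)-p)\|\le\mathsf c\Delta^\alpha|S|^\alpha .$$
Indeed, the left side vanishes if $|S|\le1/P$, and otherwise (4.5) applies to $\bar g$. The difference $Q=Y-V$ is handled by (2.6).

Corollary 2.3, applied on each piece, now bounds the first sum by $\mathsf cP^{-1/9}$.

*Second sum.* By (4.1), replacing $Y$ by $Y^{\rm g}$ costs at most $\mathsf c/P$. Since $\phi''$ is bounded and Lipschitz, we have coordinatewise
$$|(D-\bar D)_I|\le\mathsf c|(h-\bar h)_I|+\mathsf c\min\big(1,|h-\bar h|(a_I)\big)\,|\bar h_I| .$$
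Separate good and bad coordinates, and use (3.3) and (4.4). For $|I|\ge1/P$ this gives $\|(D-\bar D)_I\|\le\mathsf c\delta P^\eta|I|^{1/2}$. By Cauchy–Schwarz,
$$\|q'\|_1\le\mathsf c\delta,\qquad\|q'_I\|_1\le\mathsf c\delta P^\eta|I|^{1/2}.$$
Now apply (2.5) on the coarse grid, together with (4.1). Each piece $I$ contributes at most
$$\mathsf c\delta P^\eta|I|^{1/2}+\mathsf c\delta P^{2\eta}|I|\log P .$$
So the second sum is at most $\mathsf c\delta P^{3\eta}$.

*Third sum.* By (4.3),
$$E_K=\sum_{J\subset K}\tau_J\big\langle\bar H(K)^\top\bar g(b_K),\ q(a_J)-(\bar D\odot u)(a_K)\big\rangle+O(\delta/P).$$
By (1.4), the vector $\bar H(K)^\top\bar g(b_K)$ is a bounded linear combination of the vectors $\phi(\bar h_s(a_K))$. It is therefore coordinatewise at most $\mathsf c\Theta$.

The second argument of the inner product is bounded in $\|\cdot\|$. By (2.8) and (4.4), its $\|\cdot\|_1$-norm is at most $\mathsf c\delta$. Separating good and bad coordinates gives $|E_K|\le\mathsf c\delta P^{\eta-1}$.

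Altogether, $\|g(t_0)-\bar g(t_0)\|\le\mathsf c\delta P^{3\eta}=\mathsf c\delta_r$. With (4.5) this completes the proof of (4.2), and hence of Theorem 1.2. ∎

### 4.3 Proof of Theorem 1.1

For each fixed $L$, the master theorem gives a deterministic limit $O^{\infty,L}$ of $O^{n,L}$. By Theorem 1.2, (3.3) and Cauchy–Schwarz, for each power of two $P\ge P_0$,
$$\lim_{n\to\infty}\ \sup_{L\ge P^3}\ \mathbb P\big(|O^{n,L}-O^{\infty,P}|>\mathsf cP^{-1/10}\big)=0 .\tag{4.7}$$
Fixing $L\ge P^3$ in (4.7) yields $|O^{\infty,L}-O^{\infty,P}|\le\mathsf cP^{-1/10}$. Thus $(O^{\infty,L})_L$ is a Cauchy sequence. Its limit $O^*$ satisfies $|O^{\infty,L}-O^*|\le\mathsf cP^{-1/10}$ for $L\ge P^3$. Taking the largest admissible $P$ gives the rate $L^{-1/30}$.

Finally, given $\varepsilon>0$, choose $P$ with $2\mathsf cP^{-1/10}<\varepsilon$. The depths $L\ge P^3$ are covered uniformly by (4.7). The finitely many remaining depths are covered by the master theorem. ∎
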